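\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}[1]{\mathcal{R}\{#1\}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{An Elementary Proof of the Kato-Beurling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kato-Beurling theorem, in the form given by S.~Fackler, says that a $C_0$-semigroup $(T(t))_{t\ge0}$ is holomorphic iff $\limsup_{t\downarrow0}\norm{f(T(t))}<\sup_{\abs{z}\le1}\abs{f(z)}$ for some polynomial $f$. We prove each direction, including the precise form of the converse, from a single identity. The first identity comes from shifting a Fourier integral, the second from dividing a polynomial by $z-1$. Neither Kato's lemma nor Bernstein's inequality is needed. The same identities give the theorem for $\mathcal{R}$-analytic semigroups, and they show that the regularizing factor in the converse can be dropped.
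\end{abstract}

\maketitle

\section{Introduction}

In 1970, J.W.~Neuberger~\cite{Neu70}, T.~Kato~\cite{Kat70} and A.~Beurling~\cite{Beu70} discovered that norm estimates for small times can force a strongly continuous semigroup $(T(t))_{t\ge0}$ to be holomorphic. The best known such condition is $\limsup_{t\downarrow0}\norm{T(t)-\Id}<2$. S.~Fackler~\cite[Theorem~2.2]{Fac13} put these results into a form which he named the \emph{Kato-Beurling theorem}: holomorphy is equivalent to the existence of $f\in\IC[z]$ with
\begin{equation}\label{eq:gap}
\limsup_{t\downarrow0}\norm{f(T(t))}<\norm{f}_{\ID}:=\sup_{\abs{z}\le1}\abs{f(z)}.
\end{equation}
More precisely, for a holomorphic semigroup and any $f$ with $\abs{f(1)}<\norm{f}_{\ID}$, such a gap occurs for $f^N(T(t))T(Kt)$ if first $N$ and then $K$ is large. He also proved a version for $\mathcal{R}$-analytic semigroups~\cite[Theorem~5.4]{Fac13}. The aim of this note is a simpler proof of both theorems in full.

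The shortest earlier proof known to us that~\eqref{eq:gap} implies holomorphy is Fackler's. (He notes that the statement also appears in~\cite[Theorem~5.1]{Cas85}.) It inverts three operators in turn, for a point $\zeta$ of the unit circle where $\abs{f}$ is maximal. A Neumann series inverts $f(\zeta)-f(T(t))$, a factorization then inverts $\zeta-T(t)$, and Kato's lemma inverts $i\alpha-A$, where $A$ is the generator. The recent discrete theory of A.~Borichev, A.~Gomilko and Yu.~Tomilov~\cite{BGT26} also passes through resolvents of the powers of the operator; see~\cite[Section~3]{Bad26}. We invert nothing. After rescaling, the resolvent on the imaginary axis is the Fourier transform of the semigroup, and shifting the variable of integration bounds it at once. Like the proofs of Kato and Fackler, ours ends with the textbook resolvent criterion for holomorphy.

For the converse, Fackler follows Beurling: he expands the semigroup in a Taylor series and controls all derivatives of $f^N(e^{ix})$ by a lemma based on Bernstein's inequality. We only divide $f^N$ by $z-1$ and use the standard bound on the first derivative of the semigroup.

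Parseval's identity then shows that the factor $T(Kt)$ is unnecessary, a point left open in~\cite[Remark~2.6]{Fac13}. We claim no priority for this statement. Its discrete analogue is proved in~\cite{BGT26} by means of a Hardy-Sobolev calculus on Stolz domains, and the authors report there that the factor is removed for semigroups in a companion paper, which we have not seen.

We treat holomorphic semigroups in Section~\ref{sec:proof}, derive Fackler's extrapolation theorem in Section~\ref{sec:extrapolation}, and turn to $\mathcal{R}$-bounds in Section~\ref{sec:R}.

\section{An elementary proof of the Kato-Beurling theorem}\label{sec:proof}

Banach spaces are complex, and integrals of operators are taken in the strong sense. Let $\Sigma_\delta:=\{z\ne0:\abs{\arg z}<\delta\}$. As usual, a $C_0$-semigroup is \emph{holomorphic} if for some $\delta\in(0,\frac\pi2]$ it has a holomorphic extension to $\Sigma_\delta$ which is bounded on $\{z\in\Sigma_\delta:\abs{z}\le1\}$. We use the classical resolvent criterion (see~\cite[Corollary~3.7.12]{ABHN11} or~\cite[Section~3]{HL22}):
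\begin{itemize}
\item[(H)] If $A$ generates a bounded $C_0$-semigroup, $i\IR\subset\rho(A)$ and
\[ \sup_{\alpha\in\IR}\norm{\alpha R(i\alpha,A)}<\infty, \]
then the semigroup has a bounded holomorphic extension to a sector.
\end{itemize}
The converse direction needs only the following well-known form of Cauchy's estimate.

\begin{lemma}\label{lem:diff}
For a holomorphic $C_0$-semigroup $(T(t))_{t\ge0}$ there is $C>0$ such that
\[ \limsup_{t\downarrow0}\norm{T((k+1)t)-T(kt)}\le\frac{C}{k+1}\qquad\text{for all real }k\ge0. \]
\end{lemma}
\begin{proof}
Let $M$ bound $\norm{T(z)}$ for $z\in\Sigma_\delta\cup\{0\}$, $\abs{z}\le1$, and let $0<r<\sin\delta$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
sT'(s)=\frac1{2\pi r}\int_0^{2\pi}e^{-i\varphi}\,T(s+sre^{i\varphi})\,d\varphi
\end{equation}
has norm at most $M/r$ for $0<s\le\frac12$. So for $k\ge1$ and small $t$,
\begin{equation}\label{eq:ftc}
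T((k+1)t)-T(kt)=\int_k^{k+1}ut\,T'(ut)\,\frac{du}{u}
\end{equation}
has norm at most $M/(rk)$. For $k<1$ use the bound $2M$. Thus $C=4M/r$ works.
\end{proof}

\begin{theorem}[Kato-Beurling]\label{thm:KB}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on a Banach space $X$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If some $f\in\IC[z]$ satisfies~\eqref{eq:gap}, then $(T(t))_{t\ge0}$ is holomorphic.
\item Let $(T(t))_{t\ge0}$ be holomorphic and let $f\in\IC[z]$ satisfy $\abs{f(1)}<\norm{f}_{\ID}$. Then there is $N_0\in\IN$ such that each $N\ge N_0$ admits a $K_0\ge0$ with
\[ \limsup_{t\downarrow0}\norm{f^N(T(t))T(Kt)}<\norm{f^N}_{\ID}\qquad\text{for all real }K\ge K_0. \]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Write $f(z)=\sum_{k=0}^na_kz^k$. Passing from $T(t)$ to $e^{-\omega t}T(t)$ does not affect holomorphy and changes $f(T(t))$ only by $O(t)$ in norm. So we may assume $\norm{T(t)}\le Me^{-t}$. Then for all $\alpha\in\IR$ the resolvent of the generator is
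\[ F(\alpha):=R(i\alpha,A)=\int_0^\infty e^{-i\alpha s}T(s)\,ds,\qquad\norm{F(\alpha)}\le M. \]
Applying $T(kt)$ shifts this integral: $T(kt)F(\alpha)=e^{i\alpha kt}\int_{kt}^\infty e^{-i\alpha s}T(s)\,ds$. Multiply by $a_k$ and sum to get
\begin{equation}\label{eq:shift}
f(e^{i\alpha t})F(\alpha)=f(T(t))F(\alpha)+\sum_{k=1}^na_ke^{i\alpha kt}\int_0^{kt}e^{-i\alpha s}T(s)\,ds.
\end{equation}
Let $\norm{f(T(t))}\le\rho<\norm{f}_{\ID}$ for $0<t<t_0$, and let $\abs{\alpha}>2\pi/t_0$. By the maximum principle there is $t\in(0,2\pi/\abs{\alpha}]$ with $\abs{f(e^{i\alpha t})}=\norm{f}_{\ID}$. Taking norms in~\eqref{eq:shift} for this $t$ gives
\[ (\norm{f}_{\ID}-\rho)\,\norm{F(\alpha)}\le\frac{2\pi M}{\abs{\alpha}}\sum_{k=1}^nk\abs{a_k}. \]
Hence $\alpha F(\alpha)$ is bounded on $\IR$, and (H) applies.

(b) Normalize $\norm{f}_{\ID}=1$, so that $\norm{f^N}_{\ID}=1$ and $\abs{f(1)}<1$. Division by $z-1$ gives $f^N(z)=f(1)^N+(z-1)g_N(z)$ with a polynomial $g_N(z)=\sum_kb_{k,N}z^k$. Therefore
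\begin{equation}\label{eq:division}
f^N(T(t))T(Kt)=f(1)^NT(Kt)+\sum_kb_{k,N}\bigl[T((K+k+1)t)-T((K+k)t)\bigr].
\end{equation}
With $M:=\sup_{0\le t\le1}\norm{T(t)}$, Lemma~\ref{lem:diff} yields
\begin{equation}\label{eq:converse}
\limsup_{t\downarrow0}\norm{f^N(T(t))T(Kt)}\le M\abs{f(1)}^N+C\sum_k\frac{\abs{b_{k,N}}}{K+k+1}.
\end{equation}
The first term is less than $1$ for all large $N$. For fixed $N$ the sum has finitely many terms, so it tends to $0$ as $K\to\infty$.
\end{proof}

\begin{remark}[On the origin of the argument]
Testing the frequency $\alpha$ at a time of order $1/\abs{\alpha}$ is Kato's idea, and the shift formula is the resolvent form of the identity behind his lemma~\cite{Kat70}. That lower bounds can take the place of inverses is also known from Kato's criterion; see~\cite[Chapter~2, Theorem~5.6]{Paz83} and, for $f(z)=z-1$, \cite[Section~3]{HL22}. The shortcut here is to apply the whole polynomial directly to a resolvent which is already known to exist. For $f(z)=z-1$ this is the half-period shift from the classical proof of the Riemann-Lebesgue lemma.
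\end{remark}

This completes the proof of the theorem as stated in~\cite{Fac13}. Estimate~\eqref{eq:converse} contains more, because its right hand side also becomes small when only $N$ grows.

\begin{corollary}[Removal of the factor $T(Kt)$]\label{cor:noK}
In Theorem~\ref{thm:KB}(b) one can choose $N_0$ so that $K_0=0$ works for all $N\ge N_0$.
\end{corollary}
\begin{proof}
Keep the notation of the last proof, and give the unit circle $\mathbb{T}$ its normalized measure. By the Cauchy-Schwarz inequality and Parseval's identity, the sum in~\eqref{eq:converse} is at most $\frac{\pi}{\sqrt6}\norm{g_N}_{L^2(\mathbb{T})}$ for every $K\ge0$. On $\mathbb{T}$ we have
\[ \abs{g_N}=\Bigl\lvert g_1\sum_{j=0}^{N-1}f(1)^jf^{N-1-j}\Bigr\rvert\le\frac{\abs{g_1}}{1-\abs{f(1)}}. \]
The trigonometric polynomial $1-\abs{f}^2$ does not vanish at $1$, so $\abs{f}<1$ on $\mathbb{T}$ outside a finite set. Hence $g_N=(f^N-f(1)^N)/(z-1)\to0$ almost everywhere, and $\norm{g_N}_{L^2(\mathbb{T})}\to0$ by dominated convergence. So the right hand side of~\eqref{eq:converse} tends to $0$ as $N\to\infty$, uniformly in $K\ge0$.
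\end{proof}

The idea of using a Hardy space norm of $g$ to estimate $(z-1)g(z)$ at an operator has a precedent in Solomyak's calculus for Ritt operators; see the account in~\cite[Section~2]{BGT26}.

\begin{corollary}[Characterizations of holomorphy]\label{cor:char}
For a $C_0$-semigroup $(T(t))_{t\ge0}$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(T(t))_{t\ge0}$ is holomorphic.
\item Some $f\in\IC[z]$ satisfies~\eqref{eq:gap}.
\item $\limsup_{t\downarrow0}\norm{T((k+1)t)-T(kt)}<2$ for some $k\in\IN$.
\item $\limsup_{t\downarrow0}\norm{(T(t)-\Id)^N}^{1/N}<2$ for some $N\in\IN$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) implies (iii) by Lemma~\ref{lem:diff} and (iv) by Corollary~\ref{cor:noK}. These are the cases $z^k(z-1)$ and $(z-1)^N$ of (ii), which implies (i) by Theorem~\ref{thm:KB}(a).
\end{proof}

\section{Extrapolation of holomorphy}\label{sec:extrapolation}

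The use of the Kato-Beurling theorem for extrapolation is due to W.~Arendt (see~\cite[Remark~3.2]{Fac13}). With condition (iii) above, the general result~\cite[Theorem~3.3]{Fac13} no longer requires estimates for the coefficients of $f^N$.

Let $X$ be an interpolation space for a couple $(X_1,X_2)$ in which $X_1\cap X_2$ is dense. As in~\cite{Fac13}, assume that for some $\theta\in(0,1)$ and $c>0$
\begin{equation}\label{eq:interpolation}
\norm{S}_{\mathcal{L}(X)}\le c\norm{S}_{\mathcal{L}(X_1)}^{1-\theta}\norm{S}_{\mathcal{L}(X_2)}^{\theta},\qquad\norm{x}_X\le c\norm{x}_{X_1}^{1-\theta}\norm{x}_{X_2}^{\theta}
\end{equation}
for all operators $S$ on the couple and all $x\in X_1\cap X_2$.

\begin{corollary}[Fackler]\label{cor:extrapolation}
Let $(T_1(t))_{t\ge0}$ and $(T_2(t))_{t\ge0}$ be consistent semigroups on $X_1$ and $X_2$. If the first is a holomorphic $C_0$-semigroup and $M_2:=\sup_{0\le t\le1}\norm{T_2(t)}<\infty$, then the induced semigroup $(T(t))_{t\ge0}$ on $X$ is a holomorphic $C_0$-semigroup.
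\end{corollary}
\begin{proof}
By~\eqref{eq:interpolation}, $T(t)$ is bounded for $t\le1$, and $T(t)x\to x$ as $t\downarrow0$ for $x$ in the dense subspace $X_1\cap X_2$. So $T$ is strongly continuous. By~\eqref{eq:interpolation} and Lemma~\ref{lem:diff},
\[ \limsup_{t\downarrow0}\norm{T((k+1)t)-T(kt)}\le c\Bigl(\frac{C}{k+1}\Bigr)^{1-\theta}(2M_2)^\theta, \]
which is less than $2$ for large $k$. Apply Corollary~\ref{cor:char}.
\end{proof}

\section{The proof for \texorpdfstring{$\mathcal{R}$}{R}-analytic semigroups}\label{sec:R}

We first collect what we need about $\mathcal{R}$-bounds; see~\cite[Section~2]{KunWei04}. Fix $p\in[1,\infty)$ and let $(r_j)$ be the Rademacher functions. The $\mathcal{R}$-bound $\mathcal{R}(\mathcal{T})\in[0,\infty]$ of $\mathcal{T}\subset\mathcal{L}(X)$ is the least constant such that
\[ \Bigl\lVert\sum_jr_jS_jx_j\Bigr\rVert_{L^p([0,1];X)}\le\mathcal{R}(\mathcal{T})\Bigl\lVert\sum_jr_jx_j\Bigr\rVert_{L^p([0,1];X)} \]
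for all finite sequences $S_j\in\mathcal{T}$, $x_j\in X$. It dominates the norm of each member of $\mathcal{T}$, with equality for singletons. It is homogeneous, subadditive for sums and unions, and submultiplicative. Kahane's contraction principle and Minkowski's inequality give, for families indexed by $j$:
\begin{itemize}
\item[(R1)] $\R{\lambda_jS_j}\le2\sup_j\abs{\lambda_j}\,\R{S_j}$ for $\lambda_j\in\IC$.
\item[(R2)] If each $S_j(\cdot)$ is strongly continuous on an interval $I$ and $\R{S_j(u)}\le m(u)$ for all $u\in I$ with $m\in L^1(I)$, then $\R{\int_IS_j(u)\,du}\le\int_Im(u)\,du$.
\end{itemize}
A holomorphic semigroup is \emph{$\mathcal{R}$-analytic} if $\R{T(z):z\in\Sigma_\delta,\ \abs{z}\le1}<\infty$ for some $\delta>0$. The counterpart of (H) is due to L.~Weis (see~\cite[Theorem~2.20]{KunWei04}):
\begin{itemize}
\item[(RH)] If $A$ generates a bounded holomorphic $C_0$-semigroup and
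\[ \R{\alpha R(i\alpha,A):\alpha\in\IR\setminus\{0\}}<\infty, \]
then $\R{T(z):z\in\Sigma_\delta}<\infty$ for some $\delta>0$.
\end{itemize}
For a family $(S(t))_{t>0}$ we write $[S(t)]_{\mathcal{R}}:=\lim_{\varepsilon\downarrow0}\R{S(t):0<t<\varepsilon}$. This quantity is homogeneous and satisfies the triangle inequality.

\begin{theorem}\label{thm:KB_R}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on a Banach space $X$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\R{T(t):0<t<1}<\infty$ and $[f(T(t))]_{\mathcal{R}}<\norm{f}_{\ID}$ for some $f\in\IC[z]$, then $(T(t))_{t\ge0}$ is $\mathcal{R}$-analytic.
\item Let $(T(t))_{t\ge0}$ be $\mathcal{R}$-analytic and let $f\in\IC[z]$ satisfy $\abs{f(1)}<\norm{f}_{\ID}$. Then there is $N_0\in\IN$ such that
\[ [f^N(T(t))T(Kt)]_{\mathcal{R}}<\norm{f^N}_{\ID}\qquad\text{for all }N\ge N_0\text{ and all real }K\ge0. \]
\end{enumerate}
\end{theorem}
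\begin{proof}
(a) Write $f(z)=\sum_{k=0}^na_kz^k$ with $n\ge1$. By (R1), we have $[(e^{-\omega kt}-1)T(kt)]_{\mathcal{R}}=0$, and rescaling affects neither the hypotheses nor the conclusion. So assume $\norm{T(t)}\le Me^{-t}$ and define $F$ as before. By (R1) and (R2),
\begin{equation}\label{eq:local}
\R{\alpha F(\alpha):\abs{\alpha}\le b}\le2bM\qquad\text{for every }b>0.
\end{equation}
Put $L:=\R{T(t):0<t<1}$. Choose $t_0\le1/n$ with
\[ \rho:=\R{f(T(t)):0<t<t_0}<\norm{f}_{\ID}, \]
and $\zeta\in\mathbb{T}$ with $\abs{f(\zeta)}=\norm{f}_{\ID}$. For $\abs{\alpha}>2\pi/t_0$ let $t_\alpha\in(0,2\pi/\abs{\alpha}]$ satisfy $e^{i\alpha t_\alpha}=\zeta$. Substituting $s=ut_\alpha$ in~\eqref{eq:shift} gives
\[ f(\zeta)\,\alpha F(\alpha)=f(T(t_\alpha))\,\alpha F(\alpha)+\sum_{k=1}^na_k\zeta^k\int_0^k\alpha t_\alpha e^{-i\alpha t_\alpha u}\,T(ut_\alpha)\,du. \]
Here $\abs{\alpha t_\alpha}\le2\pi$ and $0<ut_\alpha<1$. Hence, by (R1) and (R2), the number $Q_b:=\R{\alpha F(\alpha):2\pi/t_0<\abs{\alpha}\le b}$ satisfies
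\[ \norm{f}_{\ID}\,Q_b\le\rho\,Q_b+4\pi L\sum_{k=1}^nk\abs{a_k}. \]
Since $Q_b$ is finite by~\eqref{eq:local}, it is bounded independently of $b$. Using~\eqref{eq:local} once more for $\abs{\alpha}\le2\pi/t_0$, we see that $\{\alpha F(\alpha):\alpha\in\IR\}$ is $\mathcal{R}$-bounded. Now apply (H) and then (RH).

(b) Normalize $\norm{f}_{\ID}=1$. Let $M:=\R{T(z):z\in\Sigma_\delta\cup\{0\},\ \abs{z}\le1}<\infty$ and $0<r<\sin\delta$. Applied to~\eqref{eq:cauchy}, (R2) gives $\R{sT'(s):0<s\le\frac12}\le M/r$. Applied to~\eqref{eq:ftc}, it then gives
\begin{equation}\label{eq:diff_R}
[T((k+1)t)-T(kt)]_{\mathcal{R}}\le\frac{C}{k+1},\qquad C=\frac{4M}{r},
\end{equation}
for $k\ge1$. For $0\le k<1$ this follows from the bound $2M$. By~\eqref{eq:division} and the triangle inequality, $[f^N(T(t))T(Kt)]_{\mathcal{R}}$ is therefore at most the right hand side of~\eqref{eq:converse}. The proof of Corollary~\ref{cor:noK} shows that this tends to $0$ as $N\to\infty$, uniformly in $K\ge0$.
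\end{proof}

\begin{remark}[On extrapolation of $\mathcal{R}$-analyticity]
Suppose that the first inequality in~\eqref{eq:interpolation} holds for $\mathcal{R}$-bounds of families, as it does in the setting of~\cite[Theorem~6.1]{Fac13}. Then~\eqref{eq:diff_R} and Theorem~\ref{thm:KB_R}(a) with $f(z)=z^k(z-1)$ can be used in the proof of Corollary~\ref{cor:extrapolation}. They show that $T$ is $\mathcal{R}$-analytic whenever $T_1$ is and $\R{T_2(t):0<t<1}<\infty$.
\end{remark}

\end{document}
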